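\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bA}{\mathbb{A}}
\def\GL{{\rm GL}}
\def\RH{{\rm H}}
\def\End{{\rm End}}
\def\Hom{{\rm Hom}}
\def\Ind{{\rm Ind}}
\def\ind{{\rm ind}}
\def\Mat{{\rm Mat}}
\def\sgn{{\rm sgn}}
\def\spn{{\rm span}}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cR{{\mathcal R}}
\def\cT{{\mathcal T}}
\def\cU{{\mathcal U}}
\def\fa{{\mathfrak a}}
\def\fc{{\mathfrak c}}
\def\fs{{\mathfrak s}}
\def\tG{{\widetilde\Gamma}}
\begin{document}
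\title{Chamber homology of reductive $p$-adic groups,\\ with cycles for $\GL(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the integral chamber homology of every connected reductive
group over a nonarchimedean local field, one Bernstein component at a
time. For $\GL(N)$ it is free abelian, and we construct a basis of
explicit cycles, in all degrees and for all $N$.
\end{abstract}

\section{Introduction}

Throughout, $F$ is a nonarchimedean local field of any characteristic,
and $G$ is the group of $F$-points of a connected reductive group. Cut
the enlarged building $\beta^1G$ into cells $c$, each fixed pointwise by
its stabilizer $G_c$. The \emph{chamber homology} $\RH_*(G;\beta^1G)$ of
\cite{BHP} is the homology of the complex
\[C_j(G)=\bigoplus_{c}R(G_c).\]
Here $c$ runs over the $G$-orbits of $j$-cells, $R$ is the representation
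ring, and the boundary is given by induction. The homology is independent
of the cell structure.

Aubert, Hasan and Plymen \cite{AHP} use types to construct cycles for each
Bernstein component of $\GL(3)$. They check that these account for the
homology by comparing ranks with the $K$-theory of $C^*_r(G)$. For general
$G$, chamber homology with complex coefficients is periodic cyclic homology
\cite{HN,Sch}. Its Bernstein components are studied in \cite{BHP,Cr}.
Solleveld has computed both periodic cyclic homology and $K_*(C^*_r(G))$,
the latter including torsion \cite{So2}. These results do not determine
the integral chamber homology, which is only the second page of a spectral
sequence converging to $K_*(C^*_r(G))$.

Our starting point is a theorem of Bartels and L\"uck
\cite[Corollary 1.8]{BL}.

\begin{thm}\label{BL} {\rm Assembly.} Let $G'$ be, modulo a compact normal
subgroup, a closed subgroup of a reductive $p$-adic group. Let $\beta$ be a
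classifying space for its proper smooth actions. Then the assembly map
$\RH_*^{G'}(\beta;{\bf K}_\C)\to K_*(\cH(G'))$ to the algebraic $K$-theory
of the complex Hecke algebra is an isomorphism.
\end{thm}

It identifies $\RH_0(G;\beta^1G)$ with $K_0(\cH(G))$. A version for single
principal series components of split groups of rank one is due to T\"onies
\cite{To}.

Let $\fs=[L,\sigma]_G$ be a point of the Bernstein spectrum. Let $L^1$ be
generated by the compact subgroups of $L$, and let $\sigma_1$ be an
irreducible constituent of $\sigma|L^1$. Put
\[\Gamma_\fs=\{n\in {\rm N}_G(L):{}^n\sigma_1\cong\sigma_1\}/L^1.\]
This is a crystallographic group: it is an extension of the finite group
$W_\fs$ by a lattice of finite index in $L/L^1$. It acts on a Euclidean
space $\E_\fs$ whose dimension is the rank of $L/L^1$. Let
$\natural\in \RH^2(\Gamma_\fs,\C^\times)$ be the obstruction to extending
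$\sigma_1$ to its stabilizer. Write $R_\natural$ for the Grothendieck group
of $\natural$-projective representations. The \emph{little complex} is
\[C_j(\fs)=\bigoplus_c R_\natural(\Gamma_{\fs,c}),\]
where $c$ runs over the $\Gamma_\fs$-orbits of $j$-cells of $\E_\fs$. It
has finite rank, and involves only finite groups.

\begin{thm}\label{general} {\rm The homology of a Bernstein component.}
For every $G$ there is a canonical decomposition, over $\Z$,
\[\RH_j(G;\beta^1G)=\bigoplus_\fs \RH_j(G;\beta^1G)^\fs,\]
and $\RH_j(G;\beta^1G)^\fs\cong \RH_j(C_*(\fs))$ for all $j$ and $\fs$.
\end{thm}

Now let $G=\GL(N)$. Suppose that $\sigma$ is made of inertially distinct
supercuspidal representations $\rho_1,\dots,\rho_r$, with $\rho_i$ repeated
$e_i$ times. Let
\[\cR=\Z[x_{i,k}:1\le i\le r,\ k\ge1].\]
Grade the differential forms $\Omega^*_{\cR/\Z}$ by $\Z^r$, giving $x_{i,k}$
and $dx_{i,k}$ the weight $k$ in the $i$th coordinate.

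\begin{thm}\label{GLN} {\rm Cycles for $\GL(N)$.}
\begin{itemize}
\item[(1)] $\RH_j(G;\beta^1G)^\fs$ is isomorphic to the part of weight
$(e_1,\dots,e_r)$ in $\Omega^j_{\cR/\Z}$. It is free abelian, and
\[\sum_j{\rm rank}\,\RH_j(G;\beta^1G)^\fs\,t^j=
\prod_{i=1}^r\ \sum_{\pi\vdash e_i}(1+t)^{\kappa(\pi)},\]
where $\kappa(\pi)$ is the number of distinct parts of the partition $\pi$.
The same holds for the inner forms of $\GL(N)$.
\item[(2)] Each monomial $j$-form $\omega$ of this weight determines a cycle
\[z_\omega=\sum_{w\in S_j}\sgn(w)\,[V_{c_w}]\cdot c_w,\]
written down in section \ref{cycles}. Here $c_w$ is a lattice flag, and
$V_{c_w}$ is a summand of a representation of its parahoric stabilizer
induced from an $\fs$-type. The $z_\omega$ form a $\Z$-basis of
$\RH_j(G;\beta^1G)^\fs$.
\end{itemize}
\end{thm}

For $N=3$ the polynomials are $1+t$, $(1+t)^2$, $(1+t)^3$, $2(1+t)^2$ and
$3+4t+t^2$, in agreement with the ranks in \cite{AHP}. For general $G$ we
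determine the homology groups, but we do not exhibit cycles in the building.

There are three steps. Section \ref{K} shows that chamber homology depends
only on the category of representations. The construction is modelled on the
weight complexes of Gillet--Soul\'e and Bondarko. Sections
\ref{walks}--\ref{rigid} show that the resulting invariant of an affine
Hecke algebra is independent of its parameters. For this we adapt the conic
modules of toric geometry \cite{SV,FMS}. Related uses of graded algebras
occur in Moody's induction theorem for crystallographic groups and in
\cite{Bez}. Section \ref{block} shows that every Bernstein component is
governed by a twisted affine Hecke algebra, and completes the proof of
Theorem \ref{general}. Such descriptions are known for classical groups
\cite{Hei}, under a multiplicity one hypothesis \cite{So1}, and for algebras
arising from types \cite{AFMO,HT}. We give a proof, starting from the method
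of \cite{Hei,So1}, because we need all components, with the group and the
cocycle identified.

Sections \ref{little} and \ref{cycles} prove Theorem \ref{GLN}. The results
quoted on intertwining operators and on types are stated in appendices
\ref{appJ} and \ref{appT}.

\section{Chamber homology and algebraic $K$-theory}\label{K}

The $K$-theory spectrum of a $\C$-linear category $\cA$ is a module over the
ring spectrum $K(\C)$, functorially in $\cA$ \cite{BGT}. The spectrum $K(\C)$
is connective with $\pi_0=\Z$, so it has a ring map to the
Eilenberg--MacLane spectrum $\Z$.

\begin{defn} We set $\RH_j(\cA)=\pi_j(K(\cA)\otimes_{K(\C)}\Z)$. For an
algebra, we take $\cA$ to be its finitely generated projective right modules.
\end{defn}

In this section $G$ and $\beta$ may be any pair as in Theorem \ref{BL}. This
covers a discrete group acting properly and cocompactly by isometries on a
Euclidean space. Indeed, modulo a finite kernel such a group embeds in some
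$\Z^n\rtimes S_n$, which is a discrete subgroup of $\GL(n,F)$. Let $\cP_G$
be the category of finitely generated projective smooth representations.

\begin{prop}\label{morita} There is a canonical isomorphism
$\RH_j(G;\beta)\cong\RH_j(\cP_G)$.
\end{prop}
\begin{proof}
Let $S$ be a $G$-set with open stabilizers. Let $\cP_G(S)$ be the category of
$Q\in\cP_G$ equipped with a decomposition $Q=\bigoplus_{s\in S}Q_s$ such that
$gQ_s=Q_{gs}$. A $G$-map $S\to S'$ coarsens decompositions, and
$\cP_G(G/U)\simeq\cP_U$. The coefficient system ${\bf K}_\C$ is
$S\mapsto K(\cP_G(S))$. It takes values in $K(\C)$-modules, so the assembly
map is an equivalence of $K(\C)$-modules.

Apply $-\otimes_{K(\C)}\Z$, which commutes with homotopy colimits. For compact
$U$, the module $K(\cP_U)$ is free on the irreducible representations. It
therefore becomes $R(U)$, placed in degree $0$. The skeletal spectral sequence
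of $\beta$ now has a single row, which is $C_*(G)$.
\end{proof}

For reductive $G$, the category $\cP_G$ is the direct sum of its Bernstein
components $\cP_G^\fs$. We define
$\RH_j(G;\beta^1G)^\fs=\RH_j(\cP_G^\fs)$. This gives the decomposition in
Theorem \ref{general}.

Let $Y=\Z^j$ act on an object $Q\in\cA$ by automorphisms $a_y$. This defines a
functor $-\otimes_YQ:\cP_Y\to\cA$. By Proposition \ref{morita},
$\RH_j(\cP_Y)=\RH_j(\R^j/Y)=\Z$. We write $[Q,a]\in\RH_j(\cA)$ for the image of
a generator. It is defined up to sign. Rescaling $a$ by a character of $Y$
affects at most the sign.

\begin{lem}\label{torus} Suppose that $\beta$ is simplicial, that $Y\subset G$,
and that $\R^j$ is embedded $Y$-equivariantly as a subcomplex of $\beta$. Let
$Q\in\cP_G$ carry an action $a$ of $Y$. Suppose that each simplex $c$ of $\R^j$
has a $G_c$-stable subspace $V_c\subset Q$ such that
\begin{itemize}
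\item[(i)] $\ind_{G_c}^GV_c\to Q$ is an isomorphism;
\item[(ii)] $V_c\subset V_{c'}$ if $c'$ is a face of $c$;
\item[(iii)] $V_{yc}=y\,a_y^{-1}V_c$ for $y\in Y$.
\end{itemize}
Then $\sum_c[V_c]\cdot c$, summed over the coherently oriented $j$-simplices
modulo $Y$, is a cycle representing $[Q,a]$.
\end{lem}
\begin{proof}
Let $M\in\cP_Y(Yc)$. Decompose $M\otimes_YQ$ by placing $M_c\otimes gV_c$ at
$gc$. By (i) this is an object of $\cP_G(Gc)$. By (iii) it does not depend on
the choice of $c$ in its $Y$-orbit. By (i) and (ii), the resulting functors
$\cP_Y(Yc)\to\cP_G(Gc)$ commute with face maps. They also commute with the maps
to a point. They therefore give a morphism from the assembly map of $Y$ to that
of $G$. On chains it sends $c$ to $[V_c]\cdot c$.
\end{proof}

\section{Hecke algebras and alcove walks}\label{walks}

\begin{defn} A \emph{Hecke datum} $\cD$ of dimension $d$ consists of
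\begin{itemize}
\item a discrete group $\Gamma$ acting properly and cocompactly, by isometries,
on a Euclidean affine space $\E$ of dimension $d$;
\item a normal subgroup $W$ which acts faithfully and is generated by
reflections, and a chamber $\fc$ of $W$;
\item a $\Gamma$-invariant function $r\mapsto v_r>0$ on the reflections in $W$.
\end{itemize}
\end{defn}

Thus $W$ is an affine Weyl group, possibly trivial, and $\Gamma=W\rtimes\Omega$,
where $\Omega$ is the stabilizer of $\fc$. Length and Bruhat order extend to
$\Gamma$ as usual. The algebra $\cH=\cH(\cD)$ has a basis $T_\gamma$,
$\gamma\in\Gamma$. We have $T_\gamma T_\delta=T_{\gamma\delta}$ when lengths add,
and $T_s-T_s^{-1}=v_s-v_s^{-1}$ for simple reflections $s$. The ground ring $k$
will be $\C$, or the ring $\cO$ of section \ref{rigid}.

Let $\fa$ be the space of translations of $\E$. We write $\gamma\cdot\lambda$ for
the linear action of $\Gamma$ on $\fa$. A vector is \emph{regular} if it is
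parallel to no wall. \emph{Weyl chambers} are the components of the set of
regular vectors. Fix a normal subgroup $X$ of finite index in $\Gamma$ which acts
faithfully by translations, and view it as a lattice in $\fa$. After shrinking
$X$, we may assume that $X=(X\cap W)\times(X\cap\Omega)$.

Let $\xi$ be regular and let $\gamma=s_1\cdots s_n\omega$, with $\omega\in\Omega$. Set
\[\Theta_\xi(\gamma)=T_{s_1}^{\epsilon_1}\cdots T_{s_n}^{\epsilon_n}T_\omega.\]
Here $\epsilon_i=1$ if the step from $s_1\cdots s_{i-1}\fc$ to $s_1\cdots s_i\fc$
crosses its wall in the direction $\xi$, and $\epsilon_i=-1$ otherwise. This
element is independent of the expression for $\gamma$ \cite{Go}. Consequently
\begin{equation}\label{mult}
\Theta_\xi(\gamma\delta)=\Theta_\xi(\gamma)\Theta_{\gamma^{-1}\cdot\xi}(\delta),
\qquad \Theta_\xi(\gamma)\in T_\gamma+\sum_{\gamma'<\gamma}kT_{\gamma'}.
\end{equation}
So the $\Theta_\xi(\gamma)$ form a basis. The map $\Theta_\xi$ is multiplicative
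on the stabilizer $\Gamma_+$ of the Weyl chamber of $\xi$. For $\lambda\in X$ we
write $\theta_\lambda=\Theta_\xi(\lambda)$. If $\lambda$ is in the closed Weyl
chamber of $\xi$, then $\theta_\lambda=T_\lambda$.

If $\epsilon$ is the sign of the step from $\gamma\fc$ to $\gamma s\fc$, then
\begin{equation}\label{fold}
\Theta_\xi(\gamma)T_s^{\epsilon}=\Theta_\xi(\gamma s),\qquad
\Theta_\xi(\gamma)T_s^{-\epsilon}=\Theta_\xi(\gamma s)
-\epsilon(v_s-v_s^{-1})\Theta_\xi(\gamma).
\end{equation}
We call the last term a \emph{fold}. When we multiply along a gallery, a fold
reflects the rest of the gallery in the wall concerned.

\begin{lem}\label{folding}
\begin{itemize}
\item[(a)] $\Theta_\xi(\gamma)T_\delta$ lies in the span of the
$\Theta_\xi(\gamma\delta')$ with $\delta'\le\delta$.
\item[(b)] For $\lambda\in X$, the difference
$\Theta_\xi(\gamma)T_\lambda-\theta_{\gamma\cdot\lambda}\Theta_\xi(\gamma)$ lies in
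the span of the $\Theta_\xi(\gamma')$ with
$\langle\gamma'\cdot\lambda,\xi\rangle>\langle\gamma\cdot\lambda,\xi\rangle$.
\item[(c)] Let $\gamma\in\Gamma_+$. Let $r$ be a reflection whose wall is parallel
to a wall of the Weyl chamber of $\xi$. Then
$\Theta_\xi(r)\Theta_\xi(\gamma)-\Theta_\xi(r\gamma)\in\spn\,\Theta_\xi(\Gamma_+)$.
\end{itemize}
\end{lem}
\begin{proof}
Part (a) follows from (\ref{fold}).

A minimal gallery from $\fc$ to $\lambda\fc$ crosses every wall in the direction
$\lambda$. At each stage of the expansion in (b), the rest of the gallery is
translated by some $g\in\Gamma$, initially $\gamma$. A fold replaces $g$ by $r'g$,
where $g\cdot\lambda$ and $\xi$ cross the wall of $r'$ in opposite directions.
This increases $\langle g\cdot\lambda,\xi\rangle$.

In (c) the signs are wrong only at walls parallel to that of $r$. After a fold in
such a wall, with reflection $r'$, the rest of the gallery is moved by the
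translation $r'r$. All later signs are then right, and the resulting term is a
multiple of $\Theta_\xi(r'r\gamma)$.
\end{proof}

\begin{lem}\label{centre} The image of $k[X]^\Gamma$ under $\Theta_\xi$ is central
in $\cH$, and the map $k[X]^\Gamma\to\cH$ is independent of $\xi$.
\end{lem}
\begin{proof}
By Bernstein's theorem \cite[\S3]{Lu}, $k[X]^W$ commutes with the $T_w$, $w\in W$,
for one Weyl chamber. By (\ref{mult}), conjugation by $\Theta_\xi(\gamma)$ takes
$\Theta_{\gamma^{-1}\cdot\xi}(\lambda)$ to $\Theta_\xi(\gamma\cdot\lambda)$. Taking
$\gamma\in W$ gives independence of $\xi$. Taking $\gamma\in\Omega$ then gives
centrality.
\end{proof}

Let $\eta\in\fa$. Its stabilizer $\Gamma_\eta$, the walls parallel to $\eta$, and
their chamber $\fc_\eta\supset\fc$ define a Hecke datum $\cD_\eta$ on $\E$. We
denote its reflection group by $W_\eta$.

\begin{lem}\label{levi} Let $\xi$ be sufficiently close to $\eta$. If
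$\gamma\in\Gamma_\eta$ and $u\fc\subset\fc_\eta$, then
$\Theta_\xi(\gamma u)=\Theta_\xi(\gamma)\Theta_\xi(u)$. The linear map
$\cH(\cD_\eta)\to\cH(\cD)$ which matches the elements $\Theta_\xi(\gamma)$ is an
embedding of algebras.
\end{lem}
\begin{proof}
A minimal gallery from $\fc$ to $u\fc$ crosses no wall parallel to $\eta$. The
vectors $\xi$ and $\gamma^{-1}\cdot\xi$ orient all other walls alike. This proves
the first claim. It also shows that the map respects right multiplication by
elements of length zero in $\cD_\eta$.

A simple reflection of $\cD_\eta$ has the form $s=us'u^{-1}$, with
$u\fc\subset\fc_\eta$ and $s'$ simple for $\cD$. By the first claim, right
multiplication by $\Theta_\xi(u)T_{s'}\Theta_\xi(u)^{-1}$ acts on the
$\Theta_\xi(\gamma)$, $\gamma\in\Gamma_\eta$, by the rule (\ref{fold}) for $s$.
\end{proof}

Now let $k=\C$. Choose a special point $o$ in the closure of $\fc$, and let $\xi$
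point from $o$ into $\fc$. For a simple reflection $s_\alpha$ fixing $o$, let $r$
be the reflection in the next parallel wall in the direction $\xi$. Put
$\theta_\alpha=rs_\alpha$ and
\begin{equation}\label{cfun}
c_\alpha=\frac{(\theta_\alpha-a)(\theta_\alpha+b)}{\theta_\alpha^2-1},\qquad
a=\frac1{v_rv_{s_\alpha}},\qquad b=\frac{v_r}{v_{s_\alpha}}.
\end{equation}

\begin{lem}\label{generic} After inverting the nonzero elements of
$\C[X]^\Gamma$, there is an isomorphism from $\cH$ to $\C[\Gamma]$ with
\[\Theta_\xi(\gamma)\mapsto\gamma\quad(\gamma\in\Gamma_+),\qquad
T_{s_\alpha}+v_{s_\alpha}^{-1}\mapsto v_{s_\alpha}c_\alpha(1+s_\alpha).\]
\end{lem}
\begin{proof}
For $\Gamma=W$ this is \cite[\S5]{Lu}. Its inverse gives a homomorphism $\tau$
from $W$ to the units of the localization of $\cH$. Put $\tau=\Theta_\xi$ on
$\Gamma_+$; the two definitions agree on $W\cap\Gamma_+$. Since $\Gamma=W\Gamma_+$,
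we must check that $\tau(\gamma)\tau(r)=\tau(r')\tau(\gamma)$. Here
$\gamma\in\Gamma_+$, $r$ is parallel to some $s_\alpha$, and
$r'=\gamma r\gamma^{-1}$.

Work modulo the localized span of $\Theta_\xi(\Gamma_+)$. Then
$\Theta_\xi(r)\equiv v_{s_\alpha}c_\alpha\tau(r)$, and similarly for $r'$. By
Lemma \ref{folding}(c),
\[\Theta_\xi(\gamma)\Theta_\xi(r)=\Theta_\xi(r'\gamma)\equiv
\Theta_\xi(r')\Theta_\xi(\gamma).\]
Hence $x=\tau(\gamma)\tau(r)-\tau(r')\tau(\gamma)$ lies in that span. But
$x\theta_\lambda=\theta_{\gamma r\cdot\lambda}x$ for all $\lambda\in X$, and
$\gamma r$ has a linear part different from those of $\Gamma_+$. So $x=0$.

Thus $\tau$ extends to a surjective homomorphism between the localized algebras.
They have the same finite dimension over the fraction field of $\C[X]^\Gamma$.
\end{proof}

\section{The algebra attached to a cone}\label{cone}

In this section we assume that $\Gamma$ fixes a nonzero vector $\eta_0\in\fa$.
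Choose a finite $\Gamma$-stable set of regular vectors in $X$ which span $\fa$ and
have positive inner product with $\eta_0$. They generate a $\Gamma$-stable cone
$\cC$. It contains no line, has nonempty interior, and has regular extreme rays.

Fix a $\Gamma$-stable affine lattice $\E_\Z\subset\E$. For each facet of $\cC$
choose an affine function $f$ with $f(\E_\Z)=\Z$, whose linear part $df$ is
nonnegative on $\cC$ and vanishes on the facet. Let $\cF$ be the set of these
functions. The group $\Gamma$ permutes $\cF+\Z$. Define a $\Gamma$-invariant
preorder on $\E$ by
\[x\succeq y\iff\lfloor f(x)\rfloor\ge\lfloor f(y)\rfloor\quad\text{for all }f\in\cF.\]
Its equivalence classes are bounded, and finite in number modulo $X$.

\begin{lem}\label{bruhat} If $x,y\in\overline\fc$, $\gamma x\succeq y$ and
$\gamma'\le\gamma$, then $\gamma'x\succeq y$.
\end{lem}
\begin{proof}
We may assume that $\gamma'=r\gamma$, where the wall $\{\alpha=0\}$ of $r$ satisfies
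$\alpha<0$ on $\fc$ and $\alpha>0$ on $\gamma\fc$. Let $f\in\cF+\Z$ with $f(y)\ge0$,
and write $f\circ r=f-m\alpha$. If $m\le0$, then $f(r\gamma x)\ge f(\gamma x)\ge0$.
If $m>0$, then $f\circ r$ is nonnegative at $y$, and hence at $\gamma x$.
\end{proof}

For $x\in\overline\fc$ and $y\in\E$ put
\[P_y(x)=\spn\{\Theta_\xi(\gamma):\gamma x\succeq y\}.\]
If $y\in\overline\fc$, then by Lemma \ref{bruhat} this equals
\[A(y,x)=\spn\{T_\gamma:\gamma x\succeq y\},\]
which is independent of $\xi$. Lemmas \ref{folding}(a) and \ref{bruhat} give
$P_y(x)A(x,x')\subset P_y(x')$.

Choose a finite set $S\subset\overline\fc$ meeting every $\Gamma$-orbit of
equivalence classes. Then
\[A=\bigoplus_{y,x\in S}A(y,x)\subset\Mat_S(\cH)\]
is an algebra, and $P_y=\bigoplus_{x\in S}P_y(x)$ is a right $A$-module. If $y$ is
equivalent to $\delta y_0$ with $y_0\in S$, then (\ref{mult}) gives
\begin{equation}\label{proj}
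P_y(x)=\Theta_\xi(\delta)A(y_0,x).
\end{equation}
So \emph{every $P_y$ is projective}.

Give $T_\gamma\in A(y,x)$ the degree
$\sum_f(\lfloor f(\gamma x)\rfloor-\lfloor f(y)\rfloor)\ge0$. The integer
$\sum_f(\lfloor f(\gamma x)\rfloor-\lfloor f(x)\rfloor)$ is independent of $x$. It
is a homomorphism in $\gamma$, and so is trivial on $W$. Hence
$A=\bigoplus_{n\ge0}A_n$ is a graded algebra. By properness, $A_0$ has finite rank.

Let $B=k[\cC\cap X]$ and $Z=B^\Gamma$. Each $\Theta_\xi$ embeds $B$ in $A$ as scalar
matrices, and $Z$ is central. In each coset of $X$, the condition
$\gamma x\succeq y$ defines the lattice points of a polyhedron with recession cone
$\cC$. So $A$ is a finitely generated left $B$-module. It is therefore finite over
$Z$, and noetherian.

\begin{lem}\label{resolution} The right $A$-module $A_0$ has a finite projective
resolution.
\end{lem}
\begin{proof}
The argument follows \cite{FMS}. Fix $y\in S$ and put $a_f=\lfloor f(y)\rfloor$. Let
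$\Delta$ be the polytope defined by $a_f\le f\le a_f+1$, $f\in\cF$. It has nonempty
interior.

Consider the faces $\phi$ of $\Delta$, including $\Delta$, which lie in no hyperplane
$f=a_f$. The points of the relative interior of such a face are all equivalent, and
define a module $P_\phi$. We have $P_\Delta=P_y$, and $P_\phi\subset P_{\phi'}$ if
$\phi\subset\phi'$. With the incidence numbers of $\Delta$ we obtain a cochain complex
of projective modules, with $P_\phi$ in degree $\dim\phi$.

As a complex of $k$-modules it is a direct sum over the pairs $(x,\gamma)$ with
$p=\gamma x\succeq y$. The summand is the cellular cochain complex of a pair
$(\Delta,\Delta_p)$. Move $p$ slightly in an interior direction of $\cC$. This does
not change its class, and no $f(p)$ is then an integer. The set $\Delta_p$ consists
of the points of $\Delta$ at which some defining inequality satisfied by $p$ is an
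equality.

If $p$ is equivalent to $y$, then $\Delta_p=\partial\Delta$, and the summand has
cohomology $k$ in the top degree. Otherwise $p\notin\Delta$, and $\Delta_p$ is the
set of points at which rays from $p$ leave $\Delta$. This is a deformation retract of
$\Delta$, so the summand is acyclic. Thus the complex resolves the degree zero
quotient of $P_y$.
\end{proof}

\begin{lem}\label{nilpotent} A ring homomorphism from $A$ which makes $T_\lambda$
nilpotent for all nonzero $\lambda\in\cC\cap X$ kills $A_n$ for all large $n$.
\end{lem}
\begin{proof}
For a regular $\xi'$, consider those $\gamma$ with $\gamma x\succeq y$ for which a
minimal gallery from $\fc$ to $\gamma\fc$ crosses every wall in the direction $\xi'$.
Each $\gamma$ with $\gamma x\succeq y$ lies in one of these finitely many sets.

Such a set is finitely generated over the monoid of all $\lambda\in\cC\cap X$ in the
closed Weyl chamber of $\xi'$, by the polyhedral argument used above. On it
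$T_\gamma=\Theta_{\xi'}(\gamma)$, so $T_{\lambda\gamma}=T_\lambda T_\gamma$. The monoid
is finitely generated, and its elements $T_\lambda$ commute. The claim follows.
\end{proof}

For a nonzero face $D$ of $\cC$, possibly $\cC$ itself, let $\eta_D$ be the sum of the
primitive generators in $X$ of its extreme rays.

\begin{lem}\label{faces} Let $\alpha$ be normal to a wall. If
$\langle\alpha,\eta_D\rangle=0$, then $\alpha\in\spn\,D$. If
$\langle\alpha,\eta_D\rangle>0$, then $\alpha$ is positive on $D\setminus0$. In
particular, a closed Weyl chamber which meets $D\setminus0$ contains $\eta_D$.
\end{lem}
\begin{proof}
Let $s$ be the linear reflection in $\alpha$. In the first case $sD=D$, and $p-sp$ is
a nonzero multiple of $\alpha$ for any extreme vector $p$ of $D$.

In the second case $sD\ne D$. Choose a linear form $\ell\ge0$ on $\cC$ with
$D=\cC\cap\ker\ell$. For $p\in D$ we have
$\ell(sp)=-2\langle\alpha,p\rangle\ell(\alpha)/|\alpha|^2\ge0$, with strict inequality
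at $\eta_D$. So $\alpha\ge0$ on $D$. The extreme rays are regular, so $\alpha>0$ on
$D\setminus0$.
\end{proof}

The toric variety ${\rm Spec}\,B$ is the union of orbits $O_D$, one for each face. On
$O_D$ the function $\theta_\lambda$ is invertible if $\lambda\in D$, and zero
otherwise. Let $I_n\subset Z$ be spanned by the orbit sums of those $\lambda$ which
lie in no face of dimension $\le n$. Its zero set is $\bigcup_{\dim D\le n}O_D$.

Let $\cM_n$ be the category of finitely generated $A$-modules killed by a power of
$I_n$. Thus $\cM_d$ contains all finitely generated modules. The category $\cM_0$
consists of those on which $A_{>0}$ acts nilpotently.

\begin{prop}\label{strata} Let $n\ge1$. For each $\Gamma$-orbit of $n$-dimensional
faces $D$ there are a noetherian graded algebra $A_D=\bigoplus_{m\ge0}A_{D,m}$, free
over $k$, and an exact functor $r_D$ from $A$-modules to $A_D$-modules, with the
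following properties.
\begin{itemize}
\item[(1)] The $r_D$ identify $\cM_n/\cM_{n-1}$ with the product of the categories of
finitely generated $A_D$-modules on which $A_{D,>0}$ acts nilpotently.
\item[(2)] $A_{D,0}$ is Morita equivalent to a finite product of algebras $\cH(\cD')$,
where $\cD'$ has dimension $n$ and fixes a nonzero vector. For $D=\cC$ we have
$A_D=A_{D,0}=\Mat_S(\cH)$.
\end{itemize}
These constructions commute with change of the ground ring.
\end{prop}
\begin{proof}
\emph{Construction.} Put $\eta=\eta_D$ and take $\xi$ close to $\eta$. Choose a set
$\cU$ of representatives for $\Gamma_\eta\backslash\Gamma$ with
$u\fc\subset\fc_\eta$. Let $A^\eta$ be the algebra built as above from $\cD_\eta$,
$\cF$, and the family of points $ux$, $(u,x)\in\cU\times S$. Let $A'$ be the matrix
algebra with entries
\[A'(u'x',ux)=\Theta_\xi(u')A(x',x)\Theta_\xi(u)^{-1}.\]
It is isomorphic to $\Mat_\cU(A)$. By (\ref{proj}) and Lemma \ref{levi},
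\begin{equation}\label{summand}
A'(y,ux)=P_y(x)\Theta_\xi(u)^{-1}
=\bigoplus_{u''\in\cU}A^\eta(y,u''x)\,\Theta_\xi(u'')\Theta_\xi(u)^{-1}.
\end{equation}
So $A^\eta$ is a subalgebra of $A'$, and a direct summand as a left $A^\eta$-module.

The element $\eta$ is central in $\Gamma_\eta$ and has length zero there, so
$\theta_\eta$ is central in $A^\eta$. Put $A_D=A^\eta[\theta_\eta^{-1}]$. The functor
$r_D$ passes from $A$ to $A'$, restricts to $A^\eta$, and inverts $\theta_\eta$. The
algebra $A_D$ is defined, and graded, in the same way as $A^\eta$, with $\cF$ replaced
by $\cF_D=\{f\in\cF:df(\eta)=0\}$.

\emph{Proof of} (2). By Lemma \ref{faces}, $W_\eta$ fixes every $f\in\cF_D$. So two
points whose $\cF_D$-classes are conjugate under $\Gamma_\eta$ are linked by an
invertible element of length zero. Thus $A_{D,0}$ is Morita equivalent to the product
of the Hecke algebras of the groups $\Gamma'\supset W_\eta$ which stabilize
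representative classes.

Such a class is bounded modulo $\spn\,D$. Hence $\Gamma'$ preserves an affine subspace
parallel to $\spn\,D$, and it acts cocompactly there. By Lemma \ref{faces}, $W_\eta$
acts faithfully on this subspace by reflections. This is the datum $\cD'$, and it fixes
$\eta$. If $D=\cC$, then $\Gamma_\eta=\Gamma$ and $\cF_D$ is empty.

\emph{Proof of} (1). Let $\zeta\in Z$ be the orbit sum of $\theta_\eta$. On the zero
set of $I_n$, it is nonzero exactly on the $O_{D'}$ with $D'\in\Gamma\cdot D$. So
$\cM_n/\cM_{n-1}$ is the product, over the orbits of faces, of the categories of
finitely generated $A[\zeta^{-1}]$-modules killed by a power of $I_n$.

Fix $m$, and let a bar denote tensor product over $Z$ with $Z[\zeta^{-1}]/I_n^m$. The
ring $\bar B$ has orthogonal idempotents $e_{D'}$, $D'\in\Gamma\cdot D$, with sum $1$.
The element $\theta_{\eta_{D'}}$ is invertible on $e_{D'}\bar B$ and nilpotent on the
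other factors. Put $e=e_D$. Then $e\bar B=\theta_\eta^N\bar B$ for large $N$. So $e$ is
central in $\bar A^\eta$, and $e\bar A^\eta=A_D/I_n^mA_D$.

\emph{First, $e\bar A'e=e\bar A^\eta$.} We have
$\Theta_\xi(u)^{-1}\theta_\eta\Theta_\xi(u)=T_{u^{-1}\cdot\eta}$. Filter
(\ref{summand}) by assigning to $\Theta_\xi(\gamma)\Theta_\xi(u)^{-1}$ the vector
$\eta'=\gamma u^{-1}\cdot\eta$, and ordering these vectors by
$\langle\eta',\xi\rangle$. The maximum is attained only at $\eta'=\eta$, which gives
$A^\eta$. By Lemma \ref{folding}(b), right multiplication by $\theta_\eta$ agrees on
the $\eta'$-quotient with left multiplication by $\theta_{\eta'}$. Therefore
\[\prod_{\eta'\in\Gamma\cdot\eta,\ \eta'\ne\eta}
\bigl({\rm Right}(\theta_\eta)-{\rm Left}(\theta_{\eta'})\bigr)\]
kills $A'/A^\eta$. On $e(\bar A'/\bar A^\eta)e$ each factor is an invertible operator
minus a commuting nilpotent one. So this module is zero. The map
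$\bar A^\eta\to\bar A'$ is injective by (\ref{summand}), and the claim follows.

\emph{Second, $\bar A'e\bar A'=\bar A'$.} The quotient by this ideal is $\Mat_\cU(Q)$,
where $Q$ is a quotient of $\bar A$ in which every $T_{\eta'}$,
$\eta'\in\Gamma\cdot\eta$, is nilpotent. Let $0\ne\lambda\in\cC\cap X$. Choose $\xi'$
whose closed Weyl chamber contains $\lambda$, and map $\bar B$ to $Q$ by
$\Theta_{\xi'}$. Then $\theta_\lambda$ maps to $T_\lambda$.

If $\lambda\notin D'$, then $\theta_\lambda e_{D'}$ is nilpotent. If $\lambda\in D'$,
then $\theta_{\eta_{D'}}$ maps to $T_{\eta_{D'}}$ by Lemma \ref{faces}, so $e_{D'}$ maps
to zero. Hence $T_\lambda$ is nilpotent in $Q$. By Lemma \ref{nilpotent}, $\zeta$ is
nilpotent in $Q$. It is also invertible, so $Q=0$.

Thus $r_D$ is a Morita equivalence from $\bar A$ to $A_D/I_n^mA_D$, for every $m$.
Finally $I_n\subset A_{D,>0}$. Conversely, the positive part of $B[\theta_\eta^{-1}]$
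is nilpotent modulo $I_n$, and $A_D$ is finite over this graded ring. So each
$I_n^mA_D$ contains a power of $A_{D,>0}$.
\end{proof}

\section{Independence of the parameters}\label{rigid}

Let $\cO$ be the ring of germs of holomorphic functions of $t$ along $[0,1]\subset\C$.
Every nonzero germ is a polynomial times a unit. So $\cO$ is a principal ideal domain,
and $K(\cO)$ is connective with $\pi_0=\Z$. Let $\cH_\cO$ be the Hecke algebra over
$\cO$ with parameters $v_r^t$, and let $\cH_z$ be its fibre at $z\in[0,1]$. Thus
$\cH_0=\C[\Gamma]$ and $\cH_1=\cH(\cD)$.

\begin{thm}\label{rigidity} For every Hecke datum and every $z\in[0,1]$, the map
\begin{equation}\label{spec}
K(\cH_\cO)\otimes_{K(\cO)}K(\C)\longrightarrow K(\cH_z)
\end{equation}
is an equivalence. Hence
\[\RH_j(\cH(\cD))\cong\pi_j(K(\cH_\cO)\otimes_{K(\cO)}\Z)\cong\RH_j(\C[\Gamma]).\]
These isomorphisms respect central idempotents of $\cH_\cO$, and classes $[Q,a]$
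defined over $\cO$.
\end{thm}
\begin{proof}
Call an $\cO$-algebra, or an $\cO$-linear category with its specializations,
\emph{rigid} if the maps analogous to (\ref{spec}) are equivalences. Rigidity passes to
retracts, and from any two terms of a cofibre sequence of $K$-theory spectra to the
third.

Suppose first that $\Gamma$ fixes a nonzero vector. We use induction on $d$, and the
algebra $A$ of section \ref{cone}.

Each fibre of $A_0$ is stable under the involution which transposes matrices and sends
$T_\gamma$ to $T_{\gamma^{-1}}$. The parameters are positive, so the standard trace is
positive definite, and the fibre is semisimple. By lifting matrix units, $A_0$ is a
locally trivial holomorphic bundle of algebras near $[0,1]$. By Grauert's theorem it is
trivial on a simply connected neighbourhood. So $A_0$ is a product of matrix algebras
over $\cO$, and is rigid.

We now apply Quillen's theorem \cite[\S6, Theorem 7]{Q}. Let a noetherian graded ring be
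flat over its degree zero part, which is regular and has finite Tor-dimension over it.
Then the ring is regular, and has the same $K$-theory as its degree zero part. By Lemma
\ref{resolution} this applies to $A$ and to its fibres. So $A$ is regular and rigid. Its
central localization $\Mat_S(\cH)$ is regular too.

Let $\cT_n$ be the bounded derived category of finitely generated $A$-modules with
cohomology in $\cM_n$. Let $\cT_D$ be the analogous category for $A_D$ and the nilpotent
modules of Proposition \ref{strata}. Their $K$-theory is that of their hearts \cite{Ba}.
By Proposition \ref{strata}(1) and Quillen's localization theorem, the $r_D$ give cofibre
sequences
\[K(\cT_{n-1})\to K(\cT_n)\to\bigoplus_DK(\cT_D).\]
By d\'evissage, inflation of modules gives $K(A_{D,0})\simeq K(\cT_D)$ and
$K(A_0)\simeq K(\cT_0)$. All these functors are $\cO$-linear, and commute with derived
specialization.

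For $n<d$ the $A_{D,0}$ are rigid, by induction and Proposition \ref{strata}(2). Hence
$\cT_{d-1}$ is rigid. So is $\cT_d$, since $K(\cT_d)=K(A)$. The sequence for $n=d$ shows
that $\cH_\cO$ is rigid.

For arbitrary $\cD$, apply this to $\Gamma\times\Z$ acting on $\E\times\R$. Its Hecke
algebra is $\cH_\cO[u,u^{-1}]$, of which $\cH_\cO$ is a retract.

The composite $K(\cO)\to K(\C)\to\Z$ is the truncation map, whatever the value of $z$.
This gives the isomorphisms, and the last assertion follows by naturality.
\end{proof}

\section{The Hecke algebra of a Bernstein component}\label{block}

We use the notation of appendix \ref{appJ}. In particular $H=\End_G(\Pi_P)$, and
$\cP_G^\fs$ is equivalent to the category of finitely generated projective $H$-modules.

\begin{thm}\label{structure} There is a Hecke datum $\cD$ on $\E_\fs$ whose group
$\Gamma$ is a central extension of $\Gamma_\fs$, with class $\natural$, by a finite group
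$\mu\subset\C^\times$. The algebra $H$ is isomorphic to the direct factor of $\cH(\cD)$
on which $\mu$ acts by its tautological character.
\end{thm}

\subsection{Normalized operators}

Put $R_{P'|P}=J_{P'|P}\prod c_\alpha^{-1}$, the product being over the reduced roots
positive for $P'$ and negative for $P$. By (A1) and (A2), these operators are transitive
and commute with the $t(\gamma)$, up to positive scalars. So the scalar multiples of the
operators $R_{P|\gamma P}\,t(\gamma)$ form a group $\tG\subset\bA^\times$. It is a central
extension of $\Gamma_\fs$ by $\C^\times$.

The class of this extension differs from $\natural$ by an element of the torsion-free
group $\RH^2(\Gamma_\fs,\R_{>0})$. Both classes are torsion, since they vanish on the
subgroup of finite index which supports $Z_L$. So the class is $\natural$.

Using $R_{P'|P}$, we regard $H_{P'}=\End_G(\Pi_{P'})$ as a subalgebra of $\bA$.
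Conjugation by $\gamma\in\tG$ takes $H_{P'}$ to $H_{\gamma P'}$. Let $\Phi$ be the set of
reduced roots with $j_\alpha$ nonconstant. By (A2), $H_{P'}$ depends only on which roots
of $\Phi$ are positive for $P'$. Also, $H$ contains those $\gamma\in\tG$ which preserve
the positive roots of $\Phi$.

\subsection{Rank one}

\begin{lem}\label{rankone} Let $\alpha\in\Phi$ be simple for $P'$. There is a unique
monomial $\theta_\alpha\in Z_L$ in the direction of $\alpha^\vee$ such that
\[c_\alpha=\frac{(\theta_\alpha-a)(\theta_\alpha+b)}{\theta_\alpha^2-1},\qquad 0<a<b\le1.\]
There is an involution $\iota_\alpha\in\tG$, with linear part $s_\alpha$, which inverts
$\theta_\alpha$ and satisfies $c_\alpha(1+\iota_\alpha)\in H_{P'}$.
\end{lem}
\begin{proof}
By induction in stages we may assume that $G=L_\alpha$ and $P'=P$. Write $c=c_\alpha$. By
(A3), $H=B_L\oplus B_LT$ with $T=f+c\iota$. Here $\iota\in\tG$ has linear part $s_\alpha$,
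and $f\in\bK B_L$.

The torus of unramified characters of $G$ acts on $H$ and on $\bA$ by twisting. It fixes
$c$, and the elements of $\tG$ are eigenvectors. We may therefore choose $T$ to be an
eigenvector. We have $f\ne0$, since otherwise $T^2\in H\cap\bK B_L=B_L$ would have poles.
An eigenvector in $\bK B_L$ is a quotient of eigenvectors in $B_L$, so it has the weight
of a monomial. After dividing $T$ by that monomial, we may assume that $T$, $f$ and
$\iota$ are invariant.

The invariants in $B_L$ form a ring $\C[h,h^{-1}]$, with $h$ a monomial in the direction
of $\alpha^\vee$. Thus $f\in\C(h)$. The element $\iota$ sends $h$ to a multiple of
$h^{-1}$, and $\iota^2$ is an invariant monomial commuting with $\iota$. So we may rescale
to obtain $\iota^2=1$ and $\iota h\iota=h^{-1}$. Write $f^s(h)=f(h^{-1})$. Then
\[Th-h^{-1}T=(h-h^{-1})f,\qquad T^2=(f+f^s)T+cc^s-ff^s.\]
Hence $(h-h^{-1})f$ and $cc^s-ff^s$ are Laurent polynomials. In particular, the poles of
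$j_\alpha$ lie at $h=\pm1$.

In (A2) this forces either $X_\alpha=\pm h$, or $X_\alpha=\pm h^2$ with only one of
$a,b$ less than $1$. In both cases $c=(h-a')(h+b')/(h^2-1)$ with $a',b'\in(0,1]$. Take
$\theta_\alpha=\pm h$ if $a'\ne b'$, and $\theta_\alpha=h^2$ if $a'=b'$. The zeros and poles
of $c$ determine $\theta_\alpha$.

Comparing the double poles of $cc^s$ and $ff^s$, we see that the residues of $f$ and $c$
agree up to sign at each of $h=1$ and $h=-1$. Multiplying $T$ by $\pm1$ or $\pm h$ replaces
$\iota$ by another involution, and changes the two signs independently. So we may assume
that $f-c$ is a Laurent polynomial. Then $c(1+\iota)\in H$.
\end{proof}

\subsection{The reflection subgroup}

Let $H^{\rm loc}$ be obtained from $H$ by inverting the $W_\fs$-norms of the elements
$\theta_\alpha-a$, and of $\theta_\alpha+b$ when $b<1$. These norms are prime to every
$\theta_\alpha\pm1$. By Lemma \ref{rankone}, the corresponding localization of $H_{P'}$
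contains $(\theta_\alpha-1)^{-1}(1+\iota_\alpha)$, and hence $\iota_\alpha$. Since
$\iota_\alpha$ conjugates $H_{P'}$ to the algebra of the adjacent parabolic, all the
$H_{P'}$ have the same localization. So $\tG$ normalizes $H^{\rm loc}$.

For $\alpha\in\Phi$, consider the involutions $r\in\tG$ with linear part $s_\alpha$ such that
\[(\theta_\alpha-1)^{-1}(1+r)\in H^{\rm loc}.\]
We have $r=m\iota_\alpha$ for a monomial $m$ on the line of $\alpha^\vee$. The condition says
that $\theta_\alpha-1$ divides $m-1$. So these involutions are exactly the elements
$\theta_\alpha^n\iota_\alpha$, $n\in\Z$. If $b<1$, those with $n$ even are singled out by the
condition $(\theta_\alpha+1)^{-1}(1+r)\in H^{\rm loc}$.

Put $v_r=(ab)^{-1/2}$ for $n$ even, and $v_r=(b/a)^{1/2}$ for $n$ odd. The two values agree
when $b=1$. The set of all these $r$, and the function $v$, are invariant under conjugation
by $\tG$.

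The $r$ act on $\E_\fs$ as distinct reflections. They form a set closed under conjugation,
so their images are all the reflections of an affine Weyl group. Each braid relation can be
written as $wsw^{-1}=s'$, with $s$ and $s'$ simple. It lifts to $\tG$, because each
reflection has just one lift in our set. So the $r$ generate a normal subgroup
$W\subset\tG$ which acts faithfully on $\E_\fs$.

Choose $\xi$ positive on the positive roots. For each simple root $\alpha$ of $\Phi$, take
$\iota_\alpha$ from Lemma \ref{rankone}, using a $P'$ with $H_{P'}=H$. Let $o$ be a common
fixed point of these $\iota_\alpha$, and let $\fc$ be the chamber at $o$ in the direction
$\xi$. Then $\tG=W\rtimes\widetilde\Omega$. Since $\natural$ is torsion, $\widetilde\Omega$
has a subgroup $\Omega$ which surjects onto $\widetilde\Omega/\C^\times$ and meets
$\C^\times$ in a finite group $\mu$. Put $\Gamma=W\rtimes\Omega$. This defines $\cD$.

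\subsection{Proofs of Theorems \ref{structure} and \ref{general}}

The functions (\ref{cfun}) for $\cD$ are the $c_\alpha$ of Lemma \ref{rankone}. So Lemma
\ref{generic} gives a homomorphism $\cH(\cD)\to\bA$. Its image $H'$ is generated by
$\Gamma_+$ and the elements $c_\alpha(1+\iota_\alpha)$. Hence $H'\subset H$.

Let $W_0$ be the stabilizer of $o$ in $W$. The direct factor of $\cH(\cD)$ in the theorem has
a left $B_L$-basis $\Theta_\xi(\gamma)T_w$, where $w\in W_0$ and $\gamma$ runs over $\Gamma_+$
modulo translations. The image of this element is a nonzero multiple of
\[\gamma\Bigl(\prod_{\alpha>0,\ w^{-1}\alpha<0}c_\alpha\Bigr)w,\]
plus terms involving $\gamma w'$ with $w'<w$. The displayed term is a unit of $B_L$ times
$A_{\gamma w}$. So the images are triangular, with unit diagonal, with respect to the basis in
(A3). In particular the map is injective on the direct factor.

By (A3), $H$ also has a unitriangular basis. The free $Z_L$-modules $H'\subset H$ therefore
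have the same top exterior power, and $H'=H$. This proves Theorem \ref{structure}.

By Theorems \ref{structure} and \ref{rigidity}, $\RH_j(\cP_G^\fs)$ is the summand of
$\RH_j(\C[\Gamma])$ belonging to the tautological character of $\mu$. Apply Proposition
\ref{morita} to $\Gamma$ acting on $\E_\fs$. The central subgroup $\mu$ lies in every
stabilizer, and its characters split the complex $C_*(\Gamma)$. The relevant summand is
$C_*(\fs)$. (Replacing $\natural$ by its inverse does not matter, by duality.) This proves
Theorem \ref{general}. \qed

\section{The little complex for $\GL(N)$}\label{little}

Let $G$ be $\GL(N)$ or an inner form, and let $m=\sum e_i$. Then
\[\Gamma_\fs=\prod_i\Z^{e_i}\rtimes S_{e_i},\qquad \E_\fs=\R^m.\]
The class $\natural$ is trivial, because representations extend across cyclic quotients and
tensor powers extend to wreath products.

Triangulate $\R^m$ by the chains of integer vectors
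\[p_0<p_1<\dots<p_j\le p_0+(1,\dots,1).\]
Sort the coordinates according to the step $1,\dots,j$ at which they increase, using the label
$0$ for those which do not increase. The orbits of $j$-simplices then correspond to the
decompositions
\[(e_1,\dots,e_r)={\bf e}^0+{\bf e}^1+\dots+{\bf e}^j,\qquad {\bf e}^1,\dots,{\bf e}^j\ne0.\]
The stabilizer is the associated Young subgroup.

Under induction, $\bigoplus_{\bf e}R(\prod_iS_{e_i})$ is the polynomial ring $\cR$, with
$x_{i,k}$ the trivial representation of $S_k$ in the $i$th place. Deleting a vertex multiplies
two cyclically adjacent factors. So \emph{$C_*(\fs)$ is the part of weight $(e_1,\dots,e_r)$
in the normalized Hochschild complex of $\cR$.}

For a polynomial ring over $\Z$, antisymmetrization
\begin{equation}\label{HKR}
b_0\,db_1\cdots db_j\longmapsto\sum_{w\in S_j}\sgn(w)\,b_0\otimes b_{w(1)}\otimes\dots\otimes b_{w(j)}
\end{equation}
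is an isomorphism from $\Omega^j$ to Hochschild homology \cite[3.2.2]{Lo}. A monomial form
determines a partition of each $e_i$. A part $k$ which occurs $n\ge1$ times contributes either
$x_{i,k}^n$ or $x_{i,k}^{n-1}dx_{i,k}$. This proves Theorem \ref{GLN}(1).

Let $\omega$ be a monomial $j$-form of weight $(e_1,\dots,e_r)$. Its factors divide the $m$
coordinates into consecutive groups, a factor $x_{i,k}$ or $dx_{i,k}$ taking $k$ coordinates
from the $i$th family. Call a group \emph{moving} if its factor is a differential. Let
$S_\omega$ be the Young subgroup of this division. Let $Y\cong\Z^j$ be generated by the vectors
$(1,\dots,1)$ of the moving groups.

Let $\cH$ be a Hecke algebra of $\Gamma_\fs$ with positive parameters. Let $e_\omega$ be the
idempotent of the character $T_s\mapsto v_s$ of the Hecke algebra of $S_\omega$. The
$\theta_y$, $y\in Y$, commute with $e_\omega$, and so act on $e_\omega\cH$.

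\begin{prop}\label{basis} The classes $[e_\omega\cH,\theta]$ form a basis of $\RH_j(\cH)$.
\end{prop}
\begin{proof}
These classes are defined over $\cO$. By Theorem \ref{rigidity} we may therefore assume that
$\cH=\C[\Gamma_\fs]$. Apply Lemma \ref{torus} to the subcomplex $Y\otimes\R\subset\R^m$, with
$Q=\ind_{S_\omega}^{\Gamma_\fs}1$ and $V_c=\Ind_{S_\omega}^{\Gamma_{\fs,c}}1$. Modulo $Y$ there
is one $j$-simplex for each ordering of the moving groups. The resulting cycle is the image of
$\omega$ under (\ref{HKR}).
\end{proof}

\section{Cycles in the building of $\GL(N)$}\label{cycles}

Now let $G=\GL(N)$. We triangulate $\beta^1G$ as follows. The vertices are the lattices in
$F^N$, and the simplices are the flags
\[L_0\supsetneq L_1\supsetneq\dots\supsetneq L_j\supseteq\varpi_FL_0.\]
The stabilizers are parahoric subgroups.

Let $P=MU$ be a parabolic subgroup, with opposite unipotent radical $\bar U$. Let $v$ be a
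vector in a smooth representation $E$ of $M$, and let $K\subset\bar U$ be a compact open
subgroup. We write $f_{K,v}\in I_P^G(E)$ for the function supported on $PK$ and equal to $v$
on $K$.

\begin{lem}\label{cover} Let $(J,\tau)$ be a $G$-cover of $(J_M,\tau_M)$, and let $K\supset J$
be a compact open subgroup. Put $Q=I_P^G(\ind_{J_M}^M\tau_M)$. Let $V\subset Q$ be generated
under $K$ by the $f_{K\cap\bar U,v}$, $v\in\tau_M$. Then $V$ is also generated by the
$f_{J\cap\bar U,v}$. Moreover $V\cong\Ind_J^K\tau$, and $\ind_K^GV\to Q$ is an isomorphism.
\end{lem}
\begin{proof}
By the Iwahori decomposition of $J$, the map $v\mapsto f_{J\cap\bar U,v}$ is $J$-equivariant. It
gives a map $\ind_J^G\tau\to Q$. This is an isomorphism, since by (B4) both sides represent
$\pi\mapsto\Hom_{J_M}(\tau_M,\pi_{\bar U})$, compatibly with the map.

The function $f_{K\cap\bar U,v}$ is a multiple of the average of $f_{J\cap\bar U,v}$ over
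$K\cap\bar U$. So $V\subset\Ind_J^K\tau$. Let $V'$ be the quotient. The natural map
$\tau\to V'\subset\ind_K^GV'$ is killed by this averaging, so it vanishes in the Jacquet module.
By (B4) it is zero, and $V'=0$.
\end{proof}

Fix a monomial form $\omega$ as in section \ref{little}. Its factors determine a Levi subgroup
\[M=\prod_a\GL(k_an_a)\supset L,\]
where the factor with index $a$ involves $k_a$ copies of a supercuspidal representation
$\rho_a$ of $\GL(n_a)$. Take $\Lambda_a$, $\varpi_a$, $K_a$ and $(J_a,\tau_a)$ from (B1). Let
$\lambda_a\subset\Ind_{J_a}^{K_a}\tau_a$ be the summand belonging to the character
$T_s\mapsto v_s$. Put
\[M_0=\prod_aK_a,\qquad \lambda=\bigotimes_a\lambda_a,\qquad Q=I_P^G(\ind_{M_0}^M\lambda),\]
with $P$ as in (B2).

Number the moving groups $1,\dots,j$, and identify $Y$ with
$\langle\varpi_1,\dots,\varpi_j\rangle\subset M$. This group normalizes $M_0$. By (B1), the
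central translations give automorphisms $a_y$ of $\ind_{M_0}^M\lambda$ which carry the subspace
$\lambda$ onto $y\lambda$. They induce automorphisms of $Q$. By (B2), the class $[Q,a]$
corresponds up to sign to $[e_\omega\cH,\theta]$.

Put $L_0=\bigoplus_a\Lambda_a(0)$. For $w\in S_j$ let $c_w$ be the flag
\[L_0\supset\varpi_{w(1)}L_0\supset\varpi_{w(1)}\varpi_{w(2)}L_0\supset\dots\supset
\varpi_1\cdots\varpi_jL_0.\]
The $Y$-translates of these simplices triangulate a copy of $\R^j$, in which $c_w$ has
orientation $\sgn(w)$. For each simplex $c$ of this copy, define
\[V_c=\text{the $G_c$-span in $Q$ of the functions }f_{G_c\cap\bar U,v},\quad v\in\lambda.\]
This is a form of Dat's parahoric induction \cite{Dat}. The cycle attached to $\omega$ is
\[z_\omega=\sum_{w\in S_j}\sgn(w)\,[V_{c_w}]\cdot c_w.\]

\begin{proof}[Proof of Theorem \ref{GLN}(2)]
By Proposition \ref{basis}, it is enough to verify the conditions of Lemma \ref{torus}. For
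$y\in Y$, the function $yf_{K,v}$ is a multiple of $f_{yKy^{-1},yv}$. Hence $yV_c=a_yV_{yc}$,
which is (iii). It remains to prove (i) and (ii) for the faces of one $c_w$.

Number the $m$ blocks of $L$ so that each group is consecutive, with the moving groups first and
in the order $w$. Let the lattice chain $\Lambda^b$ of the $b$th block have period $\nu_b$. Put
$\nu=(m+1)\prod_b\nu_b$ and
\[\Lambda(i)=\bigoplus_{b=1}^m\Lambda^b\bigl(\lfloor(i-b)\nu_b/\nu\rfloor+1\bigr).\]
The $b$th block jumps only at indices congruent to $b$ modulo $m+1$. By (B3) there is a
$G$-cover $(J,\tau)$ of the maximal simple type of $L$ which stabilizes every $\Lambda(i)$. The
vertices of $c_w$ occur among $\Lambda(0),\dots,\Lambda(m)$, so $J\subset G_{c_w}$. Each
$\Lambda_a(i)$ is the intersection of some member of $\Lambda$ with the space of the group $a$,
so $J\cap M\subset M_0$.

Put $\lambda'=\Ind_{J\cap M}^{M_0}\tau$. Apply Lemma \ref{cover} in the group $M$, with
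$K=M_0$. It shows that $\lambda'$ depends only on the maximal simple type and not on its cover.
So $\lambda'\cong\bigotimes_a\Ind_{J_a}^{K_a}\tau_a$, and $\lambda$ is a summand of $\lambda'$.

Now apply Lemma \ref{cover} to the $G$-cover $(J,\tau)$ of $(J\cap M,\tau)$, with $K=G_c$ for
the faces $c$ of $c_w$. Note that $M_0\subset G_c$, and that $M_0$ normalizes $G_c\cap\bar U$.
The lemma gives (i) and (ii) with $\lambda'$ in place of $\lambda$, and in that case
$V_c\cong\Ind_J^{G_c}\tau$. The construction of $Q$ and $V_c$ is additive in $\lambda$. So (i)
and (ii) hold for the summand $\lambda$.
\end{proof}

\appendix
\section{Intertwining operators}\label{appJ}

Let $\Sigma=\ind_{L^1}^L\sigma_1$. For every parabolic $P$ with Levi factor $L$, the
representation $\Pi_P=I_P^G\Sigma$ is a finitely generated projective generator of the
component $\fs$ \cite[VI.10]{Ren}. The algebra $B_L=\End_L(\Sigma)$ is a twisted group algebra
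of the translation lattice of $\Gamma_\fs$. By a \emph{monomial} we mean a nonzero multiple of a
standard basis element. The centre $Z_L$ of $B_L$ is spanned by the monomials of a sublattice of
finite index, and $Z_L^{W_\fs}$ is the centre of $H=\End_G(\Pi_P)$. See \cite[\S2]{So1}. Let
$\bK$ be the fraction field of $Z_L$. Let $\bA$ be obtained from $H$ by inverting the nonzero
elements of $Z_L^{W_\fs}$.

Realize $\Pi_P$ as a space of $\sigma_1$-valued functions on $G$. Consider pairs
$\gamma=(n,A)$, with $n\in{\rm N}_G(L)$ and $A\sigma_1(l)A^{-1}=\sigma_1(nln^{-1})$ for
$l\in L^1$. Modulo $L^1$ they form the extension of $\Gamma_\fs$ with class $\natural$. The
formula $t(\gamma)f(g)=Af(n^{-1}g)$ defines isomorphisms $\Pi_P\to\Pi_{\gamma P}$. We write
$\doteq$ for equality up to a positive scalar.

\medskip\noindent
(A1) The standard operators $J_{P'|P}:\Pi_P\otimes\bK\to\Pi_{P'}\otimes\bK$ commute with $G$ and
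$B_L$. Up to positive scalars they are compatible with the $t(\gamma)$ and with induction in
stages. We have
\[J_{P''|P'}J_{P'|P}\doteq J_{P''|P}\prod j_\alpha,\]
the product being over the root hyperplanes crossed twice. Here $j_\alpha=j_{-\alpha}\in\bK$ is
the inverse of the $\mu$-function of the Levi subgroup $L_\alpha$ generated by $L$ and
$\pm\alpha$. See \cite[IV.1--IV.3]{Wa}.

\medskip\noindent
(A2) (Harish-Chandra, Silberger; see \cite[\S1]{Hei} and \cite[\S\S3--4]{So1}.) We have
$j_\alpha\doteq c_\alpha c_{-\alpha}$, where
\[c_\alpha=\frac{(X_\alpha-a)(X_\alpha+b)}{X_\alpha^2-1},\qquad a,b\in(0,1].\]
Here $X_\alpha=X_{-\alpha}^{-1}\in Z_L$ is a monomial in the direction of $\alpha^\vee$. If
$j_\alpha$ is constant, then $c_\alpha=1$, and $J_{P'|P}$ is an isomorphism $\Pi_P\to\Pi_{P'}$
for parabolics adjacent across $\alpha$. Otherwise $W_\fs$ contains a reflection $s_\alpha$
represented in $L_\alpha$. The function $c_\alpha$ is determined by $j_\alpha$ and $\alpha$, so
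$W_\fs$ permutes the $c_\alpha$.

\medskip\noindent
(A3) For $w\in W_\fs$ choose a pair $\gamma$ above $w$, and put $A_w=J_{P|wP}\,t(\gamma)$, with
$A_1=1$. The $A_w$ form a left basis of $\bA$ over $\bK B_L$. The algebra $H$ has a left
$B_L$-basis, containing $1$, which is unitriangular with respect to the $A_w$. This is the
geometric lemma applied to $H=\Hom_L((\Pi_P)_U,\Sigma)$, where $U$ is the unipotent radical of
$P$. The cuspidal module $\Sigma$ is projective, and the contributing double cosets are those of
$W_\fs$. On its own double coset, $A_w$ is the integral which defines the corresponding quotient
of the filtration; see the construction of $J$ in \cite[IV.1]{Wa}.

\section{Types for $\GL(N)$}\label{appT}

Each supercuspidal representation $\rho$ of $\GL(n)$ contains a maximal simple type. It comes with
a lattice chain $\Lambda_\rho$, stabilized by the type, and with an element $\varpi_\rho$ such that
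$\varpi_\rho\Lambda_\rho(i)=\Lambda_\rho(i+1)$ \cite{BK1}. We use the same choices for all copies
of $\rho$.

\medskip\noindent
(B1) For $a=(\rho,k)$, let $\Lambda_a=\Lambda_\rho^{\oplus k}$ and
$\varpi_a={\rm diag}(\varpi_\rho,\dots,\varpi_\rho)$. Let $K_a\subset\GL(kn)$ stabilize every
$\Lambda_a(i)$. The $k$th power of the type has a cover $(J_a,\tau_a)$ with $J_a\subset K_a$, whose
Hecke algebra is that of $\Z^k\rtimes S_k$ with a positive parameter. The functions supported in
$K_a$ form the Hecke algebra of $S_k$. The central translation $(1,\dots,1)$ is supported on
$\varpi_a^{\pm1}J_a$. See \cite[(5.6.6), \S7.2]{BK1}.

\medskip\noindent
(B2) The component $\fs$ is equivalent to the module category of a Hecke algebra $\cH$ of
$\prod_i\Z^{e_i}\rtimes S_{e_i}$. For $M$ as in section \ref{cycles}, the tensor product $\cH_M$ of
the algebras in (B1) is the subalgebra generated by the $\theta_\lambda$ and the $T_w$,
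$w\in S_\omega$. For a suitable $P$ with Levi factor $M$, and up to an unramified twist, $I_P^G$
corresponds to $-\otimes_{\cH_M}\cH$. See \cite[\S7.6]{BK1}, \cite[\S8]{BK2} and \cite[\S1]{BK3}.

\medskip\noindent
(B3) Let $\Lambda$ be a direct sum of lattice sequences, one for each block of $L$. Suppose that each
is in the affine class of the relevant $\Lambda_\rho$, and that no two jump at the same index. Then
the maximal simple type of $L$ has a $G$-cover which stabilizes every $\Lambda(i)$. This is the
semisimple type of \cite{BK3}, with the freedom in the choice of $\Lambda$ allowed in \cite{SS} and
\cite[\S\S2.8--2.9, Proposition 2.28]{MS}.

\medskip\noindent
(B4) A cover $(J,\tau)$ restricts to a cover in each intermediate Levi subgroup, and is a cover of
that restriction. For a cover of $(J_M,\tau_M)$ and any smooth $\pi$, the map
$\Hom_J(\tau,\pi)\to\Hom_{J_M}(\tau_M,\pi_{\bar U})$ is bijective \cite[(7.9), (8.5)]{BK2}. The functor
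$I_P^G$ is left adjoint to $\pi\mapsto\pi_{\bar U}$. The unit of this adjunction sends $v$ to the
class of $f_{K,v}/{\rm vol}(K)$ \cite[VI.9]{Ren}.

\end{document}
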